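# Averaging curves is hard: a short proof from Clique

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchin, Driemel and Struijs state that computing an average of $m$ curves on the line is NP-hard, W[1]-hard in $m$, and, under ETH, impossible in time $f(m)\,n^{o(m)}$. Their theorem covers the discrete Fréchet distance, the continuous Fréchet distance, and every $(p,q)$ variant of dynamic time warping (DTW). We give a short, self-contained proof that starts from Clique. One four-vertex gadget writes words as curves, and one lemma reads them back, for all three distances. The proof also closes a gap in the earlier argument for the continuous Fréchet distance.

## 1. Introduction

A *curve* is a finite sequence $x=(x_1,\dots,x_n)$ of real numbers, its *vertices*. We also view it as a piecewise linear function on $[0,1]$. A *warping path* between curves $x$ and $y$ is a sequence of index pairs from $(1,1)$ to $(|x|,|y|)$ with steps $(1,0)$, $(0,1)$ or $(1,1)$. Let $P$ range over warping paths and $\varphi$ over increasing homeomorphisms of $[0,1]$. Define

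$$d_{dF}(x,y)=\min_P\max_{(i,j)\in P}|x_i-y_j|,\qquad d_F(x,y)=\inf_\varphi\max_\tau|x(\tau)-y(\varphi(\tau))|,$$

$$D_p(x,y)=\min_P\sum_{(i,j)\in P}|x_i-y_j|^p,\qquad \mathrm{DTW}_p^q(x,y)=D_p(x,y)^{q/p}.$$

We use the standard inequalities $|x_1-y_1|\le d_F(x,y)\le d_{dF}(x,y)$.

An instance of the *average curve problem* for a distance $\delta$ is a set $\mathcal G$ of $m$ curves with at most $n$ vertices each, and a rational number $r$. The question is whether some curve $c$, of any length, has *cost* $\sum_{g\in\mathcal G}\delta(c,g)\le r$.

> **Theorem.** Let $\delta$ be $d_{dF}$, $d_F$, or $\mathrm{DTW}_p^q$ for fixed integers $p,q\ge1$. The average curve problem for $\delta$ is NP-hard, and it is W[1]-hard with parameter $m$. Unless the Exponential Time Hypothesis (ETH) fails, it has no $f(m)\,n^{o(m)}$-time algorithm for any computable $f$.
>
> For DTW this holds with all input vertices in $\{-1,0,1\}$, whether or not the vertices of $c$ are restricted to this set.

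The theorem carries over to $\mathbb R^d$, since projecting $c$ onto the line containing the input increases no distance.

### Previous work

Bulteau, Froese and Niedermeier [3] proved these lower bounds for $\mathrm{DTW}_2^2$, even with binary inputs, through a circular string alignment problem. The theorem above is the main result of Buchin, Driemel and Struijs [1]. I know of no other proof in this generality. Theirs has four parts.

1. It cites the NP-hardness [8] and W[1]-hardness [7] of binary Shortest Common Supersequence.
2. It reduces that problem to a variant with prescribed letter counts.
3. For the Fréchet distances, four claims show that a cheap center is at distance exactly 1 from every input. Decoding the center is then delegated to a proof in [2].
4. For DTW, it adds many copies of two counting curves and balances their cost against that of the other curves.

### What is new

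The contribution is the proof, which is simpler in four ways.

* One elementary lemma (Section 2) replaces parts 1 and 2, including both cited hardness theorems.
* One decoding lemma (Section 3) serves all the distances. Fréchet soundness becomes two applications of it, and no result of [2] is needed.
* The Fréchet sum is controlled by looking only at first vertices. This replaces the four claims.
* The DTW reduction has one curve per word, with no multiplicities or balancing. A single inequality treats all inputs alike.

The soundness lemma of [1] also fails as stated for $d_F$; the appendix gives a counterexample. Our gadget avoids the problem.

Several ideas are borrowed. Encoding letters by peaks, with buffers and two counting curves, comes from [2]. Repeating vertices for DTW comes from [1]. Selecting a graph vertex by shifting a word against a template follows [7] and [3]. Repeating a check until a monotone quantity stays constant is a device from [6].

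### Plan

The only hardness result we use is the following (see [5, Chapters 13–14]). Deciding whether a graph $G=(V,E)$ has a $k$-clique is NP-hard and W[1]-hard in $k$. Under ETH it has no $f(k)\,|V|^{o(k)}$-time algorithm for any computable $f$ [4].

It therefore suffices to give polynomial-time reductions from Clique with $m=O(k)$. We may assume that $2\le k\le|V|$ and $E\neq\emptyset$.

Words are over the alphabet $\{A,B\}$. We write $s\sqsubseteq w$ if $s$ is a subsequence of $w$.

## 2. From cliques to words

**Lemma 1.** Given $(G,k)$, one can compute in polynomial time positive integers $t_A,t_B$ and a set $S$ of at most $k+2$ nonempty words, each of length at most $t=t_A+t_B$, such that:

* (a) if $G$ has a $k$-clique, then $S$ has a common supersequence with exactly $t_A$ letters $A$ and $t_B$ letters $B$;
* (b) if $S$ has a common supersequence of length at most $t$, then $G$ has a $k$-clique.

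*Proof.* Let $V=\{0,\dots,\nu-1\}$ and $K=\binom k2$. For all $1\le i<j\le k$ and each ordered pair $(u,v)$ of adjacent vertices, form the *test* "$x_i=u$ and $x_j=v$" on tuples $x\in V^k$. This test *forbids* the values other than $u$ at index $i$, the values other than $v$ at index $j$, and nothing else. A tuple passes at most $K$ tests, with equality exactly when it is a $k$-clique.

Let $L\ge K$ be the number of tests. A *round* is a list of all $L$ tests. Concatenate $R=k\nu L$ rounds, and number the resulting tests $1,\dots,T$, where $T=RL$. Put
$$N=\nu T+\nu-1,\qquad t_B=N,\qquad t_A=N-RK.$$
Call $AB$ a *full cell* and $B$ an *empty cell*. The set $S$ consists of the following words.

* The word $A^{t_A}$.
* The word $s_0$ of $N$ cells, in which cell $h$ is empty exactly when $\nu$ divides $h$.
* For $1\le i\le k$, the word $s_i$ of $\nu T$ cells, in which cell $\nu e-v$ is full exactly when test $e$ forbids $v$ at index $i$. Here $1\le e\le T$ and $v\in V$.

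Each of $s_0,\dots,s_k$ has at most $N$ cells, at least $T\ge RK$ of them empty. So its length is at most $2N-RK=t$.

(a) Let $x$ be a clique. Let $w$ consist of $N$ cells, all full except the cells $\nu e$ for which $x$ passes test $e$. Exactly $RK$ cells are empty, so $w$ has the required letter counts. It contains $A^{t_A}$ and $s_0$. To embed $s_i$, send its cell $h$ to cell $h+x_i$ of $w$. This works because, if $x$ passes test $e$, then cell $\nu e-x_i$ of $s_i$ is empty.

(b) Let $w$ be a common supersequence with $|w|\le t$. Since it contains $A^{t_A}$ and $s_0$, it has exactly $N-RK$ letters $A$ and $N$ letters $B$. Cut $w$ after each $B$ to obtain $N$ cells, ignoring any trailing letters $A$. At least $RK$ cells are empty, that is, contain no $A$. An embedding of $s_0$ uses every $B$, so each empty cell has an index of the form $\nu e$.

Assign cells $\nu(e-1)+1,\dots,\nu e$ of $w$ to the round containing test $e$. Fix embeddings of $s_1,\dots,s_k$ in $w$. Each skips exactly $\nu-1$ letters $B$. Call a round *clean* if no embedding skips a $B$ in its cells. Fewer than $k\nu$ rounds are not clean.

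Consider a clean round, and let $x_i\in V$ be the number of letters $B$ that the embedding of $s_i$ skips before it. Let $e$ be a test of this round. The $B$'s numbered $\nu e-1$ and $\nu e$ in $w$ are both used, so cell $\nu e-x_i$ of $s_i$ is embedded in cell $\nu e$ of $w$. Hence, if the latter cell is empty, $x$ passes test $e$.

If $G$ had no $k$-clique, each clean round would thus have at most $K-1$ empty cells. Every other round has at most $L$. The total would be less than $R(K-1)+k\nu L=RK$, a contradiction. ∎

From now on, $S,t_A,t_B,t$ are as in Lemma 1.

## 3. Writing and reading words

Identify the letters with signs: $A=-1$ and $B=+1$. For a letter $\sigma$, the *gadget of level $\lambda$* is the curve
$$Q_\lambda(\sigma)=\bigl(0,\ (1-\lambda)\sigma,\ \lambda\sigma,\ 0\bigr).$$
We need three of them:
$$Q_1(\sigma)=(0,0,\sigma,0),\qquad Q_2(\sigma)=(0,-\sigma,2\sigma,0),\qquad Q_3(\sigma)=(0,-2\sigma,3\sigma,0).$$
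Vertex by vertex, the middle one is within distance 1 of the other two. For a word $w$, let $Q_\lambda(w)$ be the concatenation of the gadgets of its letters.

A curve $f$ *spells* the word $\sigma_1\cdots\sigma_\ell$ *at level $\lambda$* if there are times $a_1\le b_1\le a_2\le\dots\le a_\ell\le b_\ell$ with
$$\sigma_hf(a_h)\le1-\lambda\quad\text{and}\quad\sigma_hf(b_h)\ge\lambda\qquad\text{for all }h.\tag{1}$$
If the values $f(a_h)$ and $f(b_h)$ are each changed by at most $\eta$, then (1) still holds at level $\lambda-\eta$.

A *$\lambda$-swing of sign $\sigma$* is a time interval $[a,b]$ such that $\sigma f(a)=1-\lambda$, $\sigma f(b)=\lambda$, and $\sigma f$ lies strictly between these two values on $(a,b)$.

**Lemma 2.** Let $\lambda>1/2$.

* (a) The $\lambda$-swings of a curve $f$ are disjoint and finite in number, so their signs form a word $W_\lambda(f)$.
* (b) The curve $f$ spells $s$ at level $\lambda$ if and only if $s\sqsubseteq W_\lambda(f)$.
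* (c) If $d_F(f,g)\le1$, then $W_{\lambda+1}(f)\sqsubseteq W_\lambda(g)$.

*Proof.* (a) On a swing $[a,b]$ we have $|f|<\lambda$ except at $b$, where $|f|=\lambda$. So two swings that meet have the same right end. They then have the same sign, and hence the same left end. Each swing contributes at least $2\lambda-1$ to the length of $f$, so there are finitely many.

(b) The swings witness that $f$ spells every subsequence of $W_\lambda(f)$. Conversely, each interval $[a_h,b_h]$ in (1) contains a swing of sign $\sigma_h$. It ends at the first time in the interval where $\sigma_hf=\lambda$, and starts at the last earlier time where $\sigma_hf=1-\lambda$.

(c) Take times witnessing that $f$ spells $W_{\lambda+1}(f)$ at level $\lambda+1$. Map them by homeomorphisms approaching the infimum in $d_F(f,g)$, and pass to a convergent subsequence. The limit times are weakly increasing, and the values of $g$ there are within 1 of the corresponding values of $f$. So $g$ spells the same word at level $\lambda$, and (b) applies. ∎

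## 4. The Fréchet distances

**Construction.** Let $U=Q_1\bigl((AB)^t\bigr)$. For $s=\sigma_1\cdots\sigma_\ell\in S$, define
$$F_s=U\,Q_3(\sigma_1)\,U\,Q_3(\sigma_2)\cdots U\,Q_3(\sigma_\ell)\,U.$$
Define also the words
$$z_A=B^t(AB^t)^{t_A},\qquad z_B=A^t(BA^t)^{t_B}.$$
The *base curves* are the curves $F_s$ together with $Q_1(z_A)$ and $Q_1(z_B)$. For each base curve $g$, the input contains two curves $g^+$ and $g^-$, obtained by prepending the vertex $+1$ or $-1$. Thus $m\le2k+8$. Set $r=m$, and let $\delta$ be $d_F$ or $d_{dF}$.

**A clique gives a center.** Take $w$ from Lemma 1(a) and put $c=Q_2(w)$.

In each base curve we can select a subsequence of the gadgets that has letters $w$ and includes every gadget of level 3. For $Q_1(z_\sigma)$, this holds because $w\sqsubseteq z_\sigma$. For $F_s$, it holds because $s\sqsubseteq w$ and $(AB)^t$ contains every word of length at most $t$.

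Match the selected gadgets to those of $c$, vertex by vertex. All other input vertices, including the prepended one, lie in $[-1,1]$. Traverse them while $c$ waits at a vertex $0$. Then $d_F\le d_{dF}\le1$ for each input curve, so the cost is at most $m$.

**A center gives a clique.** Let $c$ have cost at most $m$. Each of the $m/2$ base curves $g$ satisfies
$$\delta(c,g^+)+\delta(c,g^-)\ \ge\ |c_1-1|+|c_1+1|\ \ge\ 2.$$
So each of these sums equals 2, and for each $g$ some $g'\in\{g^+,g^-\}$ has $d_F(c,g')\le1$.

The curve $F_s'$ spells $s$ at level 3. The 1-swings of $Q_1(z_\sigma)'$ are exactly its edges from $0$ to $\pm1$. Hence, for every $s\in S$ and both letters $\sigma$, Lemma 2 gives
$$s\ \sqsubseteq\ W_3(F_s')\ \sqsubseteq\ W_2(c)\ \sqsubseteq\ W_1\bigl(Q_1(z_\sigma)'\bigr)\ =\ z_\sigma.$$
So $W_2(c)$ is a common supersequence of $S$ with at most $t_A$ letters $A$ and at most $t_B$ letters $B$. By Lemma 1(b), $G$ has a $k$-clique.

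This proves the theorem for both Fréchet distances.

## 5. Dynamic time warping

**Construction.** Choose a rational number $r$ with
$$\sum_{s\in S}(t-|s|)^{q/p}\ \le\ r\ <\ \sum_{s\in S}\bigl(t-|s|+\tfrac12\bigr)^{q/p}.\tag{2}$$
The derivative of $x^{q/p}$ on $[\frac14,t]$ is $\Omega(1/t)$, so the two sums differ by $\Omega(1/t)$. Thus $r$ can be found in polynomial time by numerical approximation. Put
$$\varepsilon=\frac1{4pt},\qquad\lambda=1-\varepsilon,\qquad\beta=\Bigl(\frac{\lfloor r\rfloor+1}{\varepsilon}\Bigr)^p.$$
Then $\beta$ is a polynomially bounded integer, and $(\beta\varepsilon^p)^{q/p}>r$.

For each $s\in S$, the input contains the curve $H_s$ obtained from $Q_1(s)$ by repeating every vertex $\beta$ times. Thus $m\le k+2$, and all vertices lie in $\{-1,0,1\}$.

**A clique gives a center.** Take $w$ from Lemma 1(a) and put $c=Q_1(w)$. Its vertices also lie in $\{-1,0,1\}$. Given an embedding of $s$ in $w$, match the gadgets of the used letters to $H_s$ at no cost. Traverse each other gadget of $c$ while $H_s$ waits at a vertex $0$, at cost 1. Hence $D_p(c,H_s)\le t-|s|$, and the total cost is at most $r$ by (2).

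For the converse, we show that every curve pays nearly 1 for each surplus letter.

**Lemma 3.** Every curve $c$ satisfies $D_p(c,H_s)\ge\lambda^p\bigl(|W_\lambda(c)|-|s|\bigr)$.

*Proof.* Fix an optimal warping path, and let $y_i$ be the first vertex of $H_s$ matched to $c_i$. Then $D_p(c,H_s)\ge\sum_i|c_i-y_i|^p$.

Extend each $\lambda$-swing of $c$, say of sign $\sigma$, to the nearest enclosing vertices $c_i$ and $c_j$. Since $\sigma c$ is increasing at both ends of the swing, we have $\sigma c_i\le1-\lambda$ and $\sigma c_j\ge\lambda$. Also $|c|\ge\lambda$ from the end of the swing up to $c_j$, so the next swing starts after $c_j$. Hence the extended swings overlap only in endpoints.

If $y_i\ne\sigma$ and $y_j=\sigma$, then $H_s$ has an edge from $0$ to $\sigma$ between $y_i$ and $y_j$. Different swings give different edges, so this happens for at most $|s|$ swings. For every other swing, one of the following holds:

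* $y_i=\sigma$, and then $|c_i-y_i|\ge\lambda$;
* $y_j\neq\sigma$, and then $|c_j-y_j|\ge\lambda$.

Charge $\lambda^p$ to the corresponding vertex.

A vertex $c_h$ is charged twice only if it ends an extended swing of some sign $\sigma$ and starts the next one, whose sign must then be $-\sigma$. In that case $\sigma c_h\ge\lambda$ and $y_h=-\sigma$, so $|c_h-y_h|^p\ge(1+\lambda)^p\ge2\lambda^p$. Thus $\sum_i|c_i-y_i|^p$ covers all the charges. ∎

**A center gives a clique.** Let $c$ be any real curve of cost at most $r$, and put $w=W_\lambda(c)$.

For each $s\in S$ we have $D_p(c,H_s)<\beta\varepsilon^p$. So in an optimal warping path, one of the $\beta$ copies of each vertex of $Q_1(s)$ is matched to a vertex of $c$ within distance $\varepsilon$. These matches occur in order. The vertices of $Q_1(s)$ spell $s$ at level 1, so $c$ spells $s$ at level $1-\varepsilon=\lambda$. By Lemma 2(b), $w$ is a common supersequence of $S$.

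Suppose that $|w|\ge t+1$. Since $\lambda^p\ge1-p\varepsilon=1-\frac1{4t}$, Lemma 3 gives
$$D_p(c,H_s)\ \ge\ \Bigl(1-\frac1{4t}\Bigr)(t+1-|s|)\ \ge\ t-|s|+\tfrac12$$
for every $s\in S$. By (2), the cost exceeds $r$, a contradiction. So $|w|\le t$, and $G$ has a $k$-clique by Lemma 1(b).

This completes the proof of the theorem. ∎

## Appendix: why the Fréchet gadget had to change

This appendix is not used in the proof.

The Fréchet reduction of [1, Section 2.2 of the arXiv version] encodes the letters $A$ and $B$ by vertices at $-3$ and $3$, surrounded by buffers alternating between $-1$ and $1$. Apply it to $S=\{ABB,BBA\}$ with prescribed counts of one $A$ and three $B$'s. This is a no-instance, since a common supersequence with a single $A$ needs four $B$'s. The threshold is 4, and the two counting curves are
$$(1,-3,1)\qquad\text{and}\qquad(-1,3,-1,3,-1,3,-1).$$

Now take
$$c=(0,2,0,2,0,-2,0,2,0,2,0),$$
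which encodes $BBABB$. It is within distance 1 of both word curves and of the first counting curve. It is also within continuous Fréchet distance 1 of the second counting curve. That curve can wait at the value 1, inside its first edge, while $c$ traverses its surplus peak $0,2,0$. So $c$ has cost at most 4, and a no-instance is mapped to a yes-instance.

In our construction a letter of the center is a swing of height 3. No point is within distance 1 of both its ends, so it cannot be absorbed by waiting.
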